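\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill$\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Descent of affine buildings with arbitrary minimal angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a bounded group of isometries of an irreducible $\R$-building, and suppose that its fixed structure at infinity is a subbuilding. We prove that the fixed point set of $G$ in the completion contains an $\R$-building with this boundary, provided that the ambient building is a Bruhat-Tits building. This covers all dimensions at least three. The statement was known when the minimal angle of the Tits diagram exceeds $\pi/3$. We show that it fails for an exotic building of type $\widetilde{\mathsf{G}}_2$, with minimal angle exactly $\pi/3$.
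\end{abstract}

\section{Introduction}

The affine building of an algebraic group over a valued field is usually sought among the Galois-fixed points of the building over a splitting field. Under tameness assumptions the fixed point set is itself the desired building \cite{BT72,BT84,Rou,PY,Pra}. In general it is too large, and one asks whether it at least \emph{contains} a building with the right boundary. This question makes sense for every bounded group $G$ of isometries of an $\R$-building whose fixed structure at infinity is a building.

M\"uhlherr, Struyve and Van Maldeghem \cite{MSV} gave a positive answer when the Tits diagram of the action has minimal angle greater than $\pi/3$ and the building does not come from a classical non-algebraic group. Struyve \cite{StrII} treated relative rank one and minimal angle $\pi/3$. He obtains a tree as a quotient of part of the fixed point set, rather than as a subset. With separate arguments for four exceptional diagrams, this proved Tits' conjecture on the existence of Bruhat-Tits buildings. We know of no result on the general question for smaller angles.

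We remove the angle condition for all Bruhat-Tits buildings, including the classical non-algebraic ones. We also show that the angle condition cannot be removed, or even relaxed to `at least $\pi/3$', for exotic buildings of dimension two. One case is not decided here: buildings of type $\mathsf{I}_2(m)$, with $m\geq 8$ even, that are not Bruhat-Tits buildings.

The proof measures the failure of descent by convex functions, one for each root element centralizing $G$. The task is to find a common zero. For algebraic groups we minimize a finite sum of these functions and study the algebraic group generated by the root elements in the residue at the minimum. If the minimum were positive, then either one could move to a better point, or the centralizer of $G$ would contain translations in too many directions. This argument does not use the list of possible Tits diagrams. It therefore also gives a proof of Tits' conjecture that is independent of the classification of forms.

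Several ingredients have earlier sources. Building a subbuilding out of flats follows \cite[\S 5.2]{MSV}. Using a torus to force a fixed point into the building of a Levi subgroup is familiar from \cite{Rou,Lan}, and averaging over a tame group from \cite{Rou,PY}. Multiplying by a generic element to turn a displacement into a translation vector is in the spirit of \cite{AMS,Ben}. The classical case adapts the norm techniques of \cite[\S 10]{BT72} and \cite{BT87}. The counterexample combines a free construction as in \cite{Ron} with Balser's discovery \cite{Bal} that convex rank one subsets of buildings of type $\mathsf{A}_2$ need not be thickened trees.

\section{Preliminaries}

\subsection{$\R$-buildings}

We follow \cite{Par00} and \cite[\S 2]{MSV}. An $\R$-building is a set with an atlas of Euclidean charts satisfying the following conditions.
\begin{itemize}
\item[(A1)] The atlas is stable under the affine Weyl group, which contains all translations.
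\item[(A2)] Two charts overlap in a closed convex set, on which they differ by an element of this group.
\item[(A3)] Any two points lie in an apartment.
\item[(A4)] Any two sectors have subsectors in a common apartment.
\item[(A5)] Three apartments meeting pairwise in half-apartments have a common point.
\item[(TI)] The resulting distance is a metric.
\end{itemize}
Throughout, $\Lambda$ is an irreducible $\R$-building with maximal system of apartments and thick building at infinity $\Lambda_\infty$. We view $\Lambda_\infty$ as a metric space with spherical apartments. An $\R$-building \emph{contained in} the completion $\oL$ is a convex subset with the induced metric. It is allowed to have a Euclidean factor.

The space $\oL$ embeds equivariantly in a complete building of the same type \cite[Lem.~4.4]{Str}. So asymptotic rays are eventually parallel. Two segments issuing from one point initially span a flat triangle or lie on one geodesic, and if they have the same type, their angle belongs to a fixed finite set. It follows that the boundary of $\oL$ is $\Lambda_\infty$. Indeed, approximate a far point of a ray starting in $\Lambda$ by the end of a segment in $\Lambda$ with the same origin and type. This segment coincides with the ray except near its end.

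\subsection{Fixed point theorems}

A group of isometries is \emph{bounded} if it has bounded orbits. It then fixes a point in each nonempty closed convex subset of $\oL$ that it stabilizes.

\begin{theorem}\label{empty}
Let $C\subset\oL$ be nonempty, closed and convex, with empty boundary at infinity.
\begin{itemize}
\item[(a)] \emph{\cite[Thm.~1.1]{CL}} Every filtering family of nonempty closed convex subsets of $C$ has nonempty intersection.
\item[(b)] \emph{\cite[Thm.~1.2]{BDL}} The isometry group of $C$ fixes a point of $C$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{known}
\begin{itemize}
\item[(a)] \emph{\cite[\S 4]{Par00}} An isometry of an $\R$-building fixes a point or translates a line in the completion.
\item[(b)] \emph{\cite{Str}} A finitely generated bounded group of isometries of an $\R$-building fixes a point of the building itself.
\item[(c)] \emph{\cite[Cor.~3]{Par03}} A finitely generated subgroup of a split semisimple group over a complete field is bounded if each of its elements is bounded.
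\end{itemize}
\end{theorem}

\subsection{Completely reducible actions}\label{cr}

Let $G$ be a bounded group of isometries of $\Lambda$, and let $\Omega$ be its fixed point set in $\Lambda_\infty$. We call $G$ \emph{completely reducible} if every point of $\Omega$ has an antipode in $\Omega$. For nonempty $\Omega$ it is equivalent to ask that $\Omega$ contain a sphere of its own dimension. Then $\Omega$ is a spherical building with these spheres as apartments; see \cite[\S 2]{Ser}, \cite[\S 2]{LRC} and \cite[3.10.3]{KL}. We give $\Omega$ its coarsest building structure \cite[3.7]{KL}, which is thick up to a sphere factor, with Weyl group $W'$. An action that \emph{admits a Tits diagram} in the sense of \cite{MSV} is one whose fixed simplices form a thick building, so it is completely reducible.

Fix an apartment $\Sigma$ of $\Omega$, of dimension $n-1$. A point of $\Sigma$ is \emph{generic} if, in an apartment of $\Lambda_\infty$ containing $\Sigma$, it lies only on walls containing $\Sigma$. The union of all flats in $\oL$ with boundary $\Sigma$ is a product $P=T\times E$, where $E$ is a Euclidean vector space with unit sphere $\Sigma$. Every ray towards a generic point of $\Sigma$ eventually lies in $P$ \cite[Lem.~4.2]{MSV}.

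The group $G$ acts trivially on $E$. It fixes no point of $\partial T$, since $\Sigma$ has maximal dimension. Hence Theorem~\ref{empty} applies to the nonempty set $F=T^G$. We write $\cN$ for the normalizer of $G$ in the isometry group of $\Lambda$, and $N$ for the stabilizer of $\Sigma$ in $\cN$.

\begin{lemma}\label{normal}
If $G$ is completely reducible and $G'$ is a normal subgroup with finite solvable quotient, then $G'$ is completely reducible.
\end{lemma}
\proof
We may assume that $G/G'$ has prime order. Let $\Omega'$ and $\Omega''$ be the fixed point sets of $G'$ in $\Lambda_\infty$ and in $\partial T$, where $T=\oL$ if $\Omega$ is empty. The group $G/G'$ acts without fixed points on the finite-dimensional polyhedron $\Omega''$. By Smith theory $\Omega''$ is not contractible. So each of its points has an antipode in it, since otherwise it would contract along geodesics. Thus $\Omega''$ is empty or a building.

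The link in $\Omega'$ of a generic point of $\Sigma$ is the join of its link in $\Sigma$ with $\Omega''$. So the join of $\Sigma$ with an apartment of $\Omega''$ is a sphere of top dimension in $\Omega'$.
\qed

\subsection{Classification results}\label{class}

A \emph{Bruhat-Tits building} is an $\R$-building given by a valuation of the root datum of a Moufang building. If $\dim\Lambda\geq3$, then $\Lambda$ is of this kind \cite{Ti86}. For these buildings, and for Bruhat-Tits buildings of type $\mathsf{I}_2(6)$ or $\mathsf{I}_2(8)$, one of the following holds \cite{Ti74,Ti86,TW,Wei}. All (skew) fields below are complete, because the system of apartments is maximal. For the automorphisms see \cite[\S\S 5, 8, 10]{Ti74} and \cite[Ch.~37]{TW}.

\textbf{(A)} $\Lambda_\infty$ is the projective geometry of a finite-dimensional right vector space $V$ over a skew field $D$. The points of $\oL$ are the ultrametric norms on $V$ up to scaling. Isometries are induced by semilinear maps and correlations.

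\textbf{(C)} $\Lambda_\infty$ is the polar space of a nondegenerate pseudo-quadratic form $q$ on a right $D$-space $V$, possibly of infinite dimension. Let $f$ be the associated $\sigma$-sesquilinear form, and let $|q(z)|$ be the infimum of the absolute values of the representatives of $q(z)$. The points of $\Lambda$ are the \emph{split norms}
$$\Big\|\sum_i(x_i\lambda_i+y_i\lambda'_i)+z\Big\|=\max\big(r_i|\lambda_i|,\ r_i^{-1}|\lambda'_i|,\ |q(z)|^{1/2}\big).$$
Here the $(x_i,y_i)$ form a maximal orthogonal family of hyperbolic pairs, $z$ is orthogonal to them, and $r_i>0$. These norms satisfy $|f(z,z')|\leq\|z\|\,\|z'\|$ \cite[10.1]{BT72}. Isometries of $\Lambda$ are induced by semilinear similitudes.

\textbf{(G)} $\Lambda$ is the building of a group $\Gamma\subset\cG(K)$, where $\cG$ is an absolutely simple adjoint $K$-group. Either $\Gamma=\cG(K)$, and we put $K_0=K$; or $\cG$ is split of type $\mathsf{F}_4$ or $\mathsf{G}_2$, and $\Gamma$ is the mixed group for a pair of fields $K^p\subset K_0\subset K$. The group $\Gamma$ is closed in $\cG(K)$. Every isometry is \emph{semi-algebraic}, that is, induced by an automorphism of $\cG$ which is semilinear for an automorphism of the valued field $K$ preserving $K_0$. The only exceptions are the dualities in types $\mathsf{F}_4$ and $\mathsf{G}_2$.

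\textbf{(R)} $\Lambda_\infty$ is a Ree-Tits octagon. Then $\Lambda$ is contained in a building of type $\mathsf{F}_4$ as in (G), and $\Lambda_\infty$ is the fixed structure at infinity of an isometric polarity fixing $\Lambda$ \cite{HKW}. Every isometry of $\Lambda$ extends to an isometry commuting with the polarity.

\section{Statement of the main results}

\textbf{Main Result 1.} \emph{Let $\Lambda$ be an irreducible $\R$-building with a maximal system of apartments. If it has type $\mathsf{I}_2(m)$ with $m\geq6$ even, assume that it is a Bruhat-Tits building. Let $G$ be a bounded, completely reducible group of isometries of $\Lambda$. Then the fixed point set of $G$ in $\oL$ contains an $\R$-building whose building at infinity is the fixed point set of $G$ in $\Lambda_\infty$, and which is stabilized by the normalizer of $G$.}

When this conclusion holds, we say that $G$ \emph{descends}. Boundedness and complete reducibility are clearly necessary for it.

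\textbf{Main Result 2.} \emph{There is a thick affine building of type $\widetilde{\mathsf{G}}_2$ with a type-preserving automorphism $g$ having the following properties. It fixes a point, its fixed structure at infinity consists of four pairwise opposite vertices, and its fixed point set contains no tree with these four ends.}

The minimal angle in Main Result 2 is the smallest angle between distinct vertices of the same type in a hexagon, namely $\pi/3$. So the strict inequality in \cite{MSV} is sharp, and the tree of \cite{StrII} cannot always be embedded.

\section{Constructing subbuildings}

Let $G$ be bounded and completely reducible. If $\Omega$ is empty, then $G$ descends by Theorem~\ref{empty}(b). We assume from now on that $n\geq1$.

\subsection{Families of flats}

\begin{lemma}\label{flats}
Suppose that each apartment of $\Omega$ is given a flat in $\oL$ which it bounds, in such a way that the following holds.
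\begin{itemize}
\item[(i)] If two apartments share a chamber, their flats share a sector with this direction.
\item[(ii)] If three distinct half-apartments of $\Omega$ have the same boundary, the flats of their pairwise unions have a common point.
\end{itemize}
Then the union of the flats is an $\R$-building with $\Omega$ at infinity.
\end{lemma}
\proof
As charts we take the isometries from $E$ onto the given flats that preserve the types of $\Omega$. Conditions (A1) and (TI) are clear, and (A4) follows from (i). If three flats met pairwise in half-spaces without having a common point, their boundaries would be as in (ii). So (A5) holds.

Let $C$ be the intersection of two flats. It is closed and convex. A segment in $C$ has the same type in both flats, because its two forward extensions end opposite the end of one backward extension. Hence the linear part of the transition map sends each difference of points of $C$ into its $W'$-orbit. As $W'$ is finite, it agrees with one element of $W'$ on all these differences. This proves (A2).

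For (A3) we first show:

$(*)$ \emph{For each sector germ in one of the flats and each $\xi\in\Omega$, some flat of the family contains the germ and has $\xi$ at infinity.}

Suppose that the germ lies in a flat $A$ with a chamber $c$ at infinity, and let $c'\not\subset\partial A$ be adjacent to $c$. The wall through the common panel cuts $\partial A$ into two half-apartments, and $c'$ lies in a third one with the same boundary. By (i), (ii) and convexity, $A$ is the union of two half-apartments lying in the other two flats. One of these contains the germ, and both flats have $c'$ at infinity. Induction along a gallery gives $(*)$.

Now fix a point $y$ in one flat, and another flat $A$. Let $B$ be the set of points of $A$ that lie in a common flat with $y$. By $(*)$ and (i), it is nonempty. Let $z\in B$, and choose $\eta\in\Omega$ with $y\in[z,\eta)$. By $(*)$, each of the finitely many sector germs of $A$ at $z$ lies in a flat with $\eta$ at infinity, and this flat contains $y$. So $B$ is open in $A$.

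The Busemann function $b_\eta$ is convex on $A$. On such a germ it is affine, with a unit vector $\xi\in\partial A$ as gradient. Thus $b_\eta(z+t\xi)\geq b_\eta(z)+t=b_\eta(y)+d(y,z)+t$ for $t\geq0$, which forces $z\in[y,\xi)$. With $(*)$ we get $B=A\cap\bigcup_{\xi\in\partial A}[y,\xi)$. This set is closed, since $\partial A$ is compact. Hence $B=A$.
\qed

\subsection{The defect of a root element}

Let $\Lambda$ be a Bruhat-Tits building. For $\xi\in\Lambda_\infty$, let $U_\xi$ be the unipotent radical attached to the smallest simplex containing $\xi$. It acts sharply transitively on the antipodes of $\xi$, and each of its elements fixes a subray of every ray towards $\xi$. If $\xi$ and two of its antipodes lie in $\Omega$, the element of $U_\xi$ mapping one to the other centralizes $G$, by uniqueness.

For $a\in\Sigma$, let $H_a$ be the centralizer of $G$ in the intersection of the groups $U_\xi$ with $\xi\in\Sigma$ and $\<\xi,a\>>0$. Let $H$ be the group generated by the $H_a$. The unique factorization of $U_\xi$ into root groups gives the usual properties (compare \cite[Ch.~24]{MPW}).
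\begin{itemize}
\item For generic $\xi$, the product of the $H_a$ with $\<a,\xi\>>0$ is transitive on the apartments of $\Omega$ containing $\xi$. So $H$ is transitive on all apartments of $\Omega$.
\item $H_a$ is sharply transitive on the apartments containing the hemisphere with pole $a$.
\item For $1\neq u\in H_a$ there are unique $u',u''\in H_{-a}$ such that $m(u)=u'uu''$ stabilizes $\Sigma$. It induces the reflection in $a^\perp$. Moreover $m(u')=m(u)$ and $m(u^{-1})=m(u)^{-1}$.
\end{itemize}
We call such an element $u$ a \emph{root element}. Each of $u,u',u''$ preserves the Busemann functions of the points of $\Sigma\cap a^\perp$. So $m(u)$ acts on $E$ as the reflection in a hyperplane $M_u=\{\<p,a\>=\mu_u\}$, and $M_{u'}=M_{u^{-1}}=M_u$.

For $x\in T$, the points of $\{x\}\times E$ fixed by $u$ form a half-space
$$\{(x,p):\<p,a\>\geq\mu_u+\delta_u(x)\}.$$
We call $\delta_u(x)$ the \emph{defect} of $u$ at $x$. Its sublevel sets are closed, convex and $G$-invariant.

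\begin{lemma}\label{wall}
We have $\delta_u\geq0$. If $u$ fixes $y=(x,p)$, then $p\in M_u$ if and only if $\angle_y(-a,u(-a))=\pi$.
\end{lemma}
\proof
Normalize the Busemann functions $b_\pm$ of $\pm a$ to vanish on $T\times M_u$. Then $b_+\circ m(u)=b_-$. Also $b_++b_-\geq0$, with equality exactly on the lines from $-a$ to $a$. The elements $u'$ and $u''$ preserve $b_-$, and $u'y=u'uy=m(u)u''^{-1}y$. Hence
$$b_+(u'y)+b_-(u'y)=2b_-(y)=2(\<p,a\>-\mu_u).$$
This number is therefore nonnegative. It vanishes exactly when $y$ lies on a line from $-a$ to $u'^{-1}a=u(-a)$.
\qed

\begin{prop}\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(1)] $G$ descends.
\item[(2)] The fixed point set of $G$ in $\oL$ contains an $\R$-building with boundary $\Omega$.
\item[(3)] For all root elements $u_1,\dots,u_r$ and all $\varepsilon>0$, some $x\in T$ satisfies $\delta_{u_i}(x)\leq\varepsilon$ for all $i$.
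\end{itemize}
\end{prop}
\proof
Clearly (1) implies (2). Assume (2), and let $A=\{x\}\times E$ be the apartment of that building with boundary $\Sigma$. Let $u\in H_a$ be a root element. The flat $uA$ shares a sector with $A$, so it is the apartment with boundary $u\Sigma$. Likewise $u'^{-1}A$ is an apartment. By (A5) these three have a common point. It is fixed by $u$ and lies on a line from $-a$ to $u(-a)$. So $\delta_u(x)=0$ by Lemma~\ref{wall}, which gives (3).

Assume (3). The sets of points $x$ considered there are closed, convex and $G$-invariant, so they meet $F$. By Theorem~\ref{empty}(a), the set of points of $F$ at which all defects vanish is nonempty. It is closed, convex and $N$-invariant, so by Theorem~\ref{empty}(b) it contains a point $x$ fixed by $N$.

Put $A=\{x\}\times E$, and assign to $g\Sigma$ the flat $gA$, for $g\in\cN$. This is a well-defined $\cN$-invariant family of flats fixed by $G$. Condition (i) of Lemma~\ref{flats} holds because a product of elements of groups $H_a$ with $\<a,\xi\>>0$ fixes a sector of $A$ containing $\xi$ at infinity. In (ii) we may take the flats to be $A$, $uA$ and $u'^{-1}A$. All three contain $\{x\}\times M_u$.
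\qed

\begin{cor}\label{restrict}
Suppose that $\Lambda$ is contained in the completion of an $\R$-building $\Lambda'$. Let $\widetilde G$ be a group of isometries of $\Lambda'$ that stabilizes $\Lambda$, induces $G$ on it, and has fixed point set $\Omega$ in $\Lambda'_\infty$. If $\widetilde G$ descends, then so does $G$.
\end{cor}
\proof
Let $Y$ be the building obtained for $\widetilde G$. The distance to $\oL$ is convex and bounded on each line of $Y$, hence constant. So the nearest point projection onto $\oL$ maps such a line to a parallel one. It is therefore isometric on $Y$, and its image satisfies (2).
\qed

\section{Proof of Main Result 1}

\subsection{Small dimensions}\label{small}

If $n=\dim\Lambda$, apply Lemma~\ref{flats} to the apartments of $\Lambda$ with boundary in $\Omega$.

Now let $\dim\Lambda=2$ and $n=1$. Lines identify the sets of $G$-fixed strong asymptote classes at the various points of $\Omega$ with one another, and with $F$. These identifications and the elements of $\cN$ generate a groupoid. Its vertex group fixes a point of $F$ by Theorem~\ref{empty}(b). This gives an $\cN$-invariant family of $G$-fixed lines satisfying (i).

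If (ii) fails, three of the lines bound a nondegenerate triangle, as in \cite[\S 5.2.1]{MSV}. Suppose first that $G$ is not type-preserving. The two directions at a corner are then midpoints of chambers flipped by $G$, so they must be opposite. This is absurd. If $G$ is type-preserving, then $\Lambda_\infty$ has three pairwise opposite vertices, so its type $\mathsf{I}_2(m)$ has $m$ even. For $m=4$ all three angles are at least $\pi/2$, which is again impossible.

So only the buildings of Section~\ref{class} remain, and in dimension two we may assume that $G$ is type-preserving.

\subsection{Classical groups}

Consider the cases (A) and (C). Let $G^0$ be the type-preserving subgroup of $G$. It acts on $\End_D(V)$ by conjugation. A generic point of $\Sigma$ and its antipode are opposite flags. They decompose $V$ into blocks, on which $E$ acts with distinct weights.

In case (C), and in case (A) with $G\neq G^0$, the decomposition is $V=\bigoplus_{|i|\leq n}V_i$. The weight of $V_i$ is $e_i$, where $e_1,\dots,e_n$ is the standard basis of $E=\R^n$, $e_{-i}=-e_i$ and $e_0=0$. The block $V_0$ may be zero. For $i\neq0$ the group $G^0$ stabilizes no proper nonzero subspace of $V_i$, since the flags are maximal among the $G$-stable ones.

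Choose $x\in F$ fixed by $N$, and let $\|\cdot\|_p$ be the norm of $(x,p)$. The blocks are orthogonal for this norm. Changing $p$ rescales each block according to its weight.

Let $u\in H_a$ be a root element, represented by a unipotent linear map. Let $V_+$ and $V_-$ be the sums of the blocks which $m(u)$ moves, split according to the sign of the change in weight along $a$, so that $m(u)V_-=V_+$. The component $c\colon V_-\to V_+$ of $u$ is the restriction of $m(u)$. For $p\in M_u$ the element $m(u)$ fixes $(x,p)$, so $c$ is an isometry for $\|\cdot\|_p$.

If $u=1+c$, it follows that $\delta_u(x)=0$. This remains true when the norm on $V_0$ is changed. We have $u=1+c$ except when $V$ has the symmetric decomposition above, $V_0\neq0$ and $a=e_i$ for some $i\neq0$. In that case
$$u=1+v+v^*+c,\qquad v\colon V_{-i}\to V_0,\quad v^*\colon V_0\to V_i,\quad c\colon V_{-i}\to V_i,$$
and all these components commute with $G^0$. Write $\|\cdot\|_u$ for the restriction of $\|\cdot\|_p$ to $V_{\pm i}$, where $p\in M_u$.

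\begin{lemma}\label{hensel}
For root elements $u_1\in H_{e_i}$ and $u_2\in H_{e_j}$ we have $\|v_1^*v_2w\|_{u_1}\leq\|w\|_{u_2}$ for all $w\in V_{-j}$.
\end{lemma}
\proof
Assume that $b=v_1^*v_2$ is nonzero. If $j\neq\pm i$, the commutator of $u_1$ and $u_2$ is a root element with component $\pm b$. The associated reflection is trivial on $V_0$ and maps $V_{-j}$ to $V_i$. Conjugating $u_2$ by it reduces us to $j=-i$. If $j=-i$, we replace $u_2$ by $u_2'^{-1}$, which has the same wall and has $v_2c_2^{-1}$ as its first component. So we may assume $j=i$.

The endomorphisms of $V_{-i}$ commuting with $G^0$ form a skew field $\mathcal{E}$. For $h\in\mathcal{E}$, let $h^*\in\End(V_i)$ be its adjoint with respect to $f$, or to a correlation in $G$. For $h\neq0$, let $\hat h$ act as $h$ on $V_{-i}$, as $(h^*)^{-1}$ on $V_i$, and trivially on the other blocks. Then $\hat h$ centralizes $G$ and lies in $N$, so it fixes $x$. Hence $h$ and $h^*$ multiply all lengths by the same factor $|h|$, and $\mathcal{E}$ is complete for this absolute value.

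The maps $c_1$, $c_2$ and $b=c_1(c_1^{-1}b)$ also multiply $\|\cdot\|_0$-lengths by constants $|c_1|$, $|c_2|$ and $|b|$. The assertion is that $|b|^2\leq|c_1||c_2|$. Suppose that this fails. On the ball $|h|\leq|c_2|/|b|$ of $\mathcal{E}$ we then have $|c_1h|<|b|$. The equation
$$h^*=-c_2(b+c_1h)^{-1}$$
is a fixed point problem for a contraction of this ball, with ratio $|c_1||c_2|/|b|^2$. So it has a solution, and $|h|=|c_2|/|b|$.

The $c$-component of $(\hat h^{-1}u_1\hat h)u_2\in H_{e_i}$ is $h^*c_1h+h^*b+c_2=0$, so this element is trivial. Its two factors therefore have the same wall. This gives $|c_2|=|h|^2|c_1|<|c_2|$, a contradiction.
\qed

\begin{lemma}\label{extend}
In case (C), let $z_1,\dots,z_l\in V_0$ have weights $r_1,\dots,r_l>0$. Suppose that $|f(z_j,z_k)|\leq r_jr_k$ for all $j,k$, and that each $q(z_k)$ has a representative of absolute value at most $r_k^2$. Then some split norm on $V_0$ satisfies $\|z_k\|\leq r_k$ for all $k$.
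\end{lemma}
\proof
We use induction on the Witt index. In the anisotropic case take $|q|^{1/2}$. Note that the hypotheses persist when we adjoin $\sum z_k\lambda_k$ with weight $\max r_k|\lambda_k|$.

Let $e\neq0$ be singular. After adjoining a vector with large weight, we may assume that some $f(e,z_k)$ is nonzero. Renumber so that $|f(e,z_k)|/r_k$ is maximal for $k=1$, and scale $e$ so that $f(e,z_1)=1$. We can then adjoin $e$ with weight $r_1^{-1}$. Choose $\lambda$ such that $\lambda^\sigma$ represents $q(z_1)$ and $|\lambda|\leq r_1^2$. Then $e'=z_1-e\lambda$ is singular, and we adjoin it with weight $r_1$.

The pair $(e,e')$ is hyperbolic. The projection of $z_k$ to $\<e,e'\>^\perp$ is a combination of $z_k,e,e'$ of weight $r_k$. Apply the induction hypothesis to these projections, and put $\|e\|=r_1^{-1}$ and $\|e'\|=r_1$.
\qed

We now verify condition (3) of Proposition~\ref{criterion}. Let $u_1,\dots,u_r$ be root elements in the groups $H_{e_i}$. Only the norm on $V_0$ will be changed.

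In case (A), replace it by $z\mapsto\max(\varepsilon\|z\|_0,\max_k\|v_k^*z\|_{u_k})$, with $\varepsilon$ small. By Lemma~\ref{hensel}, all components of each $u_k$ then have operator norm at most $1$ on its wall. So all these defects vanish.

In case (C), each $u_k$ preserves $q$ and $f$. Hence $q(v_kw)$ is represented by $-f(w,c_kw)$, and $f(v_kw,z)=-f(w,v_k^*z)$ for $z\in V_0$. For each $k$, choose a basis of the domain of $v_k$ that is orthogonal up to a factor $1+\varepsilon$. Give $v_kw$ the weight $\|w\|_{u_k}$, for $w$ in this basis. By Lemma~\ref{hensel}, these weighted vectors satisfy the hypotheses of Lemma~\ref{extend}. For the resulting norm on $V_0$, each $v_k$ has operator norm at most $1+\varepsilon$, and by duality so has $v_k^*$. The defects are then at most $\log(1+\varepsilon)$.

\subsection{Algebraic and mixed groups}\label{setting}

We turn to case (G), and go through the argument twice. In \emph{Step one}, $\cG$ is split over $K$; this includes the mixed groups. In Section~\ref{exis} we deduce from Step one that the building of any $\cG$ exists and embeds in the completed building over a splitting field. With this available, \emph{Step two} treats arbitrary $\cG$.

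Let $L\supset K$ be an algebraically closed, spherically complete valued field with value group $\R$, valuation ring $O$ and residue field $\kappa$. The building $\Lambda_L$ of $\cG(L)$ is complete \cite[7.5]{BT72}, and it contains $\Lambda$, equivariantly for $\Gamma$. Each point $y\in\Lambda_L$ is hyperspecial. It defines a norm $\|\cdot\|_y$ on the Lie algebra $\g_L$, and its stabilizer has a reduction, which is a reductive group over $\kappa$. All linear algebra below refers to the adjoint representation.

Define $P_L=T_L\times E$ and the defects on $T_L$ as before. Lemma~\ref{wall} holds there with the same proof. The nearest point projection onto $\oL$ is $\Gamma$-equivariant and maps flats with boundary $\Sigma$ to parallel flats. So it does not increase defects, and it suffices to verify (3) in $T_L$.

The space $E$ consists of real cocharacters of a maximal split torus. Let $S$ be the smallest subtorus with $E\subset X_*(S)\otimes\R$. Characters of $S$ are determined by their restrictions to $E$. For $t\in S(L)$ define $\nu(t)$ by $\<\chi,\nu(t)\>=\val\,\chi(t)$. If $\nu(t)\in E$, then $t$ acts on $P_L$ as the translation by $-\nu(t)$. Fix $\tau\in S(O)$ such that no root which is nontrivial on $S$ takes the value $1$ at the reduction of $\tau$. The fixed point set of $\tau$ is exactly $P_L$.

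The \emph{slopes} of a linear map are the valuations of its eigenvalues, listed in increasing order. Let $\cC$ be the set of ordered lists of the values of the weights of $\g$ at the points of $E$. It is a closed cone contained in finitely many subspaces of dimension $n$.

\begin{lemma}\label{slopes}
If $h\in\Gamma$ centralizes $G$, then its slopes lie in $\cC$.
\end{lemma}
\proof
If $h$ fixes a point, its slopes are zero. Otherwise it translates a line, by Theorem~\ref{known}(a). All such lines are parallel, so their attracting end $\xi$ lies in $\Omega$. After conjugating by $H$ and then by $U_\xi(L)$, we may assume that $\xi\in\Sigma$ and that the other end is $-\xi$. Then $h$ lies in the Levi subgroup centralizing $\xi$. It is the product of a central element $t\in S(L)$ of this subgroup, with $\nu(t)\in\R\xi$, and an element fixing the line. So $h$ and $t$ have the same slopes.
\qed

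\subsection{Minimizing the defect}

\begin{prop}\label{dense}
Suppose that $S(L)$ has a subgroup $S^\sharp$ such that $\nu(S^\sharp)$ is a dense subgroup of $E$, and such that the slopes of all elements of $\<H,S^\sharp\>$ lie in $\cC$. Then $G$ descends.
\end{prop}
\proof
Let $u_i\in H_{a_i}$, for $1\leq i\leq r$, be root elements. After adding the elements $u_i'$ we may assume that $\sum a_i=0$. We show that $\Phi=\sum\delta_{u_i}$ has a zero on $T_L$.

For $\varepsilon\in\R^r$, choose $t_i\in S(L)$ with $\nu(t_i)=(\mu_{u_i}+\varepsilon_i)a_i$, and put $u_i(\varepsilon)=t_iu_it_i^{-1}$. Then
\begin{equation}\label{fix}
u_i(\varepsilon)\text{ fixes }(x,p)\iff\delta_{u_i}(x)\leq\varepsilon_i+\<p,a_i\>.
\end{equation}
For a regular function $\varphi=\sum c_\chi\chi$ on $S^l$ and $\mathbf{p}\in E^l$, we use the Gauss valuation $\val_{\mathbf{p}}(\varphi)=\min(\val\,c_\chi+\<\chi,\mathbf{p}\>)$. It is continuous in $\mathbf{p}$, and it is the minimum of $\val\,\varphi(\mathbf{t})$ over all $\mathbf{t}$ with $\nu(\mathbf{t})=\mathbf{p}$. For $\mathbf{p}$ outside finitely many hyperplanes, every such $\mathbf{t}$ attains this minimum.

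\emph{1. The function $\Phi$ attains its infimum.} Take a minimizing sequence $x_k$ such that the vectors $\varepsilon^k=(\delta_{u_i}(x_k))_i$ converge to some $\varepsilon$. Consider a word in $\tau$, the $t_iu_it_i^{-1}$ and their inverses. The coefficients of its characteristic polynomial are regular functions of $(t_i)\in S^r$. Their Gauss valuations at the point corresponding to $\varepsilon^k$ are nonnegative, since $S(O)$ and the $u_i(\varepsilon^k)$ fix $(x_k,0)$. By continuity the same holds for $\varepsilon$.

So each element of $\<\tau,u_1(\varepsilon),\dots,u_r(\varepsilon)\>$ is bounded. By Theorem~\ref{known}(c) this group fixes a point, necessarily of the form $(x,p)\in P_L$. Summing (\ref{fix}) gives $\Phi(x)\leq\sum\varepsilon_i=\inf\Phi$.

Fix this $x$, redefine $\varepsilon_i=\delta_{u_i}(x)$, and put $y=(x,0)$. Let $\bar S$ and $\bar u_i$ be the reductions at $y$ of $S$ and $u_i(\varepsilon)$. Let $R$ be the algebraic group over $\kappa$ which they generate, and $J$ its unipotent radical. Each $\bar u_i$ is contracted to $1$ by a cocharacter of $\bar S$. So $R$ is connected, and some product $t_0\bar u_{i_1}t_1\cdots\bar u_{i_l}t_l$ defines a dominant morphism $\bar S^{l+1}\to R$.

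\emph{2. Slopes in the residue.} Let $\omega=t_0u_{i_1}t_1\cdots u_{i_l}t_l$ be any such word, with variables $t_j\in S$. Define its slopes at $\mathbf{p}\in E^{l+1}$ by the Newton polygon of its characteristic polynomial with respect to $\val_{\mathbf{p}}$. By hypothesis they lie in $\cC$ for a dense set of $\mathbf{p}$, and by continuity for all $\mathbf{p}$. Replacing $u_i$ by $u_i(\varepsilon)$ only shifts $\mathbf{p}$, and it makes the coefficients integral.

Now replace $\mathbf{p}$ by $\lambda\mathbf{p}$, with $\lambda>0$ small. The monomials with coefficients in the maximal ideal no longer affect the Newton polygon. So the slopes are $\lambda$ times those at $\mathbf{p}$ of the reduced word, where $\kappa$ is trivially valued. Hence the slopes of all reduced words lie in $\cC$.

Apply this to $t_0\bar u_it_1$ followed by a dominant word, with $\mathbf{p}=(p_0,p_1,0,\dots,0)$. We obtain:

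$(**)$ \emph{For all $p_0,p_1\in E$, the slopes of $t_0\bar u_it_1\gamma$ lie in $\cC$. Here $\gamma$ is the generic point of $R$, and $\kappa[\bar S^2]\otimes\kappa[R]$ carries the Gauss extension of $\val_{(p_0,p_1)}$ that is trivial on $\kappa[R]$.}

\emph{3. If $\delta_{u_i}(x)>0$, then $\bar u_i\in J$.} Write $\bar u=\bar u_i$ and $a=a_i$. Let $\bar S_a$ be the smallest subtorus of $\bar S$ whose real cocharacters include $a^\perp\cap E$. Its centralizer $R_a$ in $R$ is connected, contains $\bar u$, and has unipotent radical $J\cap R_a$. Let $B$ be the stabilizer in $R_a$ of the direction $-a$ at $y$. Its image in the reductive quotient of $R_a$ is parabolic.

Choose a maximal torus $S'\supset\bar S$ of $R$. By the Bruhat decomposition, $\bar u=b_0jwb_1$ with $b_0,b_1\in B$, $j\in J\cap R_a$ and $w\in N_{R_a}(S')$. Absorbing a factor into $b_0$, we may assume that $j$ fixes the direction $a$. The element $w$ acts isometrically on $X_*(S')\otimes\R$ and fixes $a^\perp\cap E$. We claim that $wE=E$.

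Conjugation of $b_0$ or $b_1$ by $\bar S$ involves only characters that restrict to nonpositive multiples of $a$. So, for $p_0$ and $p_1$ in suitable open half-spaces of $E$, the elements $k_0=t_0b_0t_0^{-1}$ and $k_1=t_1^{-1}b_1t_1$ are integral for $\val_{(p_0,p_1)}$. Deleting the factor $j$ does not change the characteristic polynomial of $t_0\bar ut_1\gamma$, since $J$ acts trivially on the composition factors of an $R$-module. What remains is conjugate to
$$t\cdot wk_1\gamma k_0,\qquad\text{where } t=t_0\,wt_1w^{-1}\in S'.$$
Translation of $\gamma$ by integral points of $R$ preserves the Gauss valuation. So the slopes in $(**)$ are those of $t\gamma$. The Newton polygon of $t\gamma$ lies on or above that of $t$, because $\gamma$ is integral. It lies on or below it, as one sees by specializing $\gamma$ to $1$.

So the slopes are the values of the weights of $S'$ at $p_0+wp_1$. These points fill an open subset of $E+wE$, and the weights span the dual of $X_*(S')\otimes\R$. By $(**)$ we get $\dim(E+wE)\leq n$, which proves the claim.

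It follows that $wa=\pm a$. If $wa=-a$, then $\bar u(-a)=b_0a$ is opposite $b_0(-a)=-a$. By Lemma~\ref{wall} this means that $\delta_{u_i}(x)=0$. If $wa=a$, then $\bar u\in BJ$. The image of $\bar u$ in the reductive quotient of $R_a$ then lies both in a parabolic subgroup and in the opposite unipotent radical. So $\bar u\in J$.

\emph{4. The minimum is zero.} Suppose that $\delta_{u_i}(x)>0$ for some $i$. Then $1\neq\bar u_i\in J$. By the theorem of Borel and Tits \cite[3.1]{BoT}, the reductive group at $y$ has a parabolic subgroup $Q\supset R$ whose unipotent radical contains $J$. Move $y$ slightly, in a direction interior to the simplex of $Q$, to a point $y'$.

An element with reduction in $Q$ fixes $y'$ once $y'$ is close enough to $y$. If its reduction lies in the unipotent radical of $Q$, it fixes a ball around $y'$. To see both facts, write the element as a product of an element congruent to $1$, which fixes a ball around $y$, and of integral torus and root group elements belonging to $Q$ or to its unipotent radical.

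Thus $\tau$ fixes $y'$, so $y'=(x',p')\in P_L$. By (\ref{fix}) we have $\delta_{u_k}(x')\leq\delta_{u_k}(x)+\<p',a_k\>$ for all $k$, with strict inequality for $k=i$. Summing gives $\Phi(x')<\Phi(x)$, a contradiction.
\qed

\subsection{Tame quotients}

\begin{prop}\label{tame}
Let $G$ consist of semi-algebraic isometries. Let $G'$ be a normal subgroup such that $\Theta=G/G'$ has finite order $e$, invertible in $\kappa$. If $G'$ descends, then so does $G$.
\end{prop}
\proof
Let $Y'$ be the building obtained for $G'$. It is stabilized by $G$ and by $H$. Let $C$ be the fixed point set of $\Theta$ in $Y'$. We first show that every segment $[y_0,y_1]$ in $C$ has the same type in $\Lambda$ as some point of $\Omega$.

Extend the segment to a line in $Y'$, with ends $\xi$ beyond $y_0$ and $\eta$ beyond $y_1$. For $\theta\in\Theta$, the segment also lies on a line from $\xi$ to $\theta\eta$. The element $g_\theta\in U_\xi$ with $g_\theta\eta=\theta\eta$ centralizes $G'$. It maps the first line to the second, so it fixes $[y_1,\xi)$.

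Let $y$ be the midpoint of the segment. The map $g_\theta-1$ strictly raises the filtration of $\g$ defined by $\xi$, and has norm at most $1$ at $y_1$. Hence $\|g_\theta-1\|_y<1$. The same holds for the $\Theta$-conjugates of $g_\theta$.

On $\End(\g)^{G'}$ put $|h|=\max_\theta\|\theta h\|_y$. For $0<\rho<1$, let $Z_\rho$ be the group of all $g\in\Gamma$ centralizing $G'$ with $|g-1|\leq\rho$. It is complete and $\Theta$-stable, and for a suitable $\rho$ so is the orbit $Z_\rho\eta$.

The binomial series for $g^{1/e}$ converges on $Z_\rho$. In positive residue characteristic its sum is a limit of powers of $g$. In residue characteristic zero it lies in the Zariski closure of $\<g\>$. So $Z_\rho$, and the stabilizer $I$ of $\eta$ in it, are closed under taking $e$-th roots. Moreover $g\mapsto g-1$ embeds $Z_\rho/Z_{\rho^2}$ in a $\Z[1/e]$-module. Thus $Z_\rho/Z_{\rho^2}I$ is a uniquely $e$-divisible abelian group.

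The set of $Z_{\rho^2}$-orbits in $Z_\rho\eta$ is a torsor under this group, on which $\Theta$ acts affinely. Taking a barycenter, we find a $\Theta$-stable $Z_{\rho^2}$-orbit. Repeat with $\rho^2,\rho^4,\dots$. Since $Z_\rho$ is complete and stabilizers are closed, we obtain a $\Theta$-fixed point in $Z_\rho\eta$. It lies in $\Omega$ and has the type of the segment.

The types of the points of $\Omega$ form a set of dimension $n-1$. So $C$ contains no flat convex set of dimension $n+1$.

By Theorem~\ref{known}(b), $C$ is nonempty. It contains the rays from its points to $\Omega$, and therefore a flat $A=\{x\}\times E$. Let $u\in H_a$ be a root element, and let $z$ be a point of the hyperplane along which $A$ and $uA\subset C$ separate. The angle $\angle_z(-a,u(-a))$ is positive. If it were less than $\pi$, then $C$ would contain the product of this hyperplane with a flat triangle. So the angle is $\pi$, and $\delta_u(x)=0$ by Lemma~\ref{wall}. Now apply Proposition~\ref{criterion}.
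\qed

\subsection{End of the proof}

Let $G^1$ be the subgroup of semi-algebraic elements of $G$. By Section~\ref{small} we have $G^1=G$, unless $\cG$ has type $\mathsf{F}_4$ and $G$ contains a duality. The group $G^1$ fixes every cocharacter of $S$. Let $k$ be its fixed field in $K_0$. It is complete, and $S(k)\subset\Gamma$ centralizes $G^1$.

\emph{Case 1: the valuation is trivial on $k$.} It is then trivial on $K^{G^1}$. The algebra $\End(\g)^{G^1}$ has finite dimension over this field, so it is bounded. It contains $H$ and the projections onto the weight spaces of $S$. Hence its $O$-span is a bounded ring containing $\<H,\tau\>$, and this group fixes a point $(x,p)\in P_L$. For each root element $u$, both $u$ and $u'$ fix $(x,p)$. By Lemma~\ref{wall} this forces $p\in M_u$ and $\delta_u(x)=0$.

\emph{Case 2: the value group of $k$ is dense in $\R$.} If $G=G^1$, put $S^\sharp=S(k)$. Otherwise let $g\in G$ be a duality, and put $S^\sharp=\{t\cdot gtg^{-1}:t\in S(k)\}$. In both cases $S^\sharp$ centralizes $G$, and $\nu(S^\sharp)$ is dense in $E$. So Lemma~\ref{slopes} and Proposition~\ref{dense} apply.

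\emph{Case 3: the value group of $k$ is infinite cyclic.} A duality $g$ acts on $X_*(S)\otimes\R$ as $\sqrt2$ times a rational map, and it conjugates $S(k)$ into $S(K^{G^1})$. This is incompatible with a cyclic value group, so $G=G^1$.

Let $\varpi$ be a uniformizer of $k$. Put $\ell=7$ if $\kappa$ has characteristic $2$, and $\ell=2$ otherwise. Let $k_j$ be the splitting field of $z^{\ell^j}-\varpi$ over $k$. The group $\Gal(k_j/k)$ is solvable, of order invertible in $\kappa$. For $\ell=7$ this holds because $k$ is complete and $2$ has order $3$ modulo $7$.

Let $\Lambda_j$ be the building over $K_j=Kk_j$, formed with the subfield $K_0k_j$ in the mixed case. Let $\widetilde G_j$ be the group of all semi-algebraic extensions to $K_j$ of elements of $G$. It contains $\Gal(K_j/K)$, so its fixed point set at infinity is $\Omega$.

There is a $\widetilde G_j$-equivariant embedding of $\Lambda$ in $\overline{\Lambda_j}$. In Step one this is clear. In Step two, apply Proposition~\ref{tame} to $\Gal(K_j/K)$ and its trivial subgroup. The resulting building is stabilized by $\cG(K)$ and $\widetilde G_j$, and it is a copy of $\Lambda$ by the uniqueness recalled in Section~\ref{exis}. In particular $\widetilde G_j$ is bounded.

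Let $G_j$ be the kernel of $\widetilde G_j\to\Gal(k_j/k)$. It is completely reducible by Lemma~\ref{normal}. For $i\geq j$ the elements of $G_i$ restrict to elements of $G_j$. So the fixed point sets $\Omega_j$ of the $G_j$ at infinity increase with $j$. Choose $j$ such that their dimension is constant from $j$ on. An apartment of $\Omega_j$ is then an apartment of every $\Omega_i$ with $i\geq j$.

Take $S$, $H$ and $\cC$ for the action of $G_j$ on $\Lambda_j$, and put $S^\sharp=\bigcup_iS(k_i)$. Then $\nu(S^\sharp)$ is dense in $E$. Each element of $\<H,S^\sharp\>$ is defined over some $K_i$ and centralizes $G_i$, so its slopes lie in $\cC$ by Lemma~\ref{slopes}. By Proposition~\ref{dense}, $G_j$ descends. So does $\widetilde G_j$ by Proposition~\ref{tame}, and so does $G$ by Corollary~\ref{restrict}. This finishes case (G).

Finally, in case (R), let $\widetilde G$ be the group of all extensions of elements of $G$ that commute with the polarity. It contains the polarity, is bounded, and has fixed point set $\Omega$ at infinity. It descends by case (G), and Corollary~\ref{restrict} completes the proof of Main Result 1.
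\qed

\section{A counterexample with minimal angle $\pi/3$}

We prove Main Result 2 by first constructing the fixed point set, and then a building around it.

\subsection{The fixed point set}

Take the Euclidean cone over the incidence graph of the Fano plane, with edges of length $\pi/3$. A flag $(p,l)$ gives a sector spanned by two unit vectors, also called $p$ and $l$. Let $p_1,p_2,p_3$ be non-collinear points. Let $l_i$ join $p_i$ to the point lying on no side of their triangle. The three flags $(p_i,l_i)$ are pairwise opposite.

Define a subset $C_1$ of the cone as follows.
\begin{itemize}
\item In the sector $(p_i,l_i)$, require $-2\leq t\leq3$, where $t=\<y,p_i-l_i\>$.
\item In any other sector $(p,l)$, require $\<y,p\>\leq2$ unless $p$ is one of the $p_i$, and $\<y,l\>\leq3$ unless $l$ is one of the $l_i$.
\end{itemize}
These conditions agree on common rays. They cut the rays $p_i$ and $l_i$ at lengths $6$ and $4$, and the other rays $p$ and $l$ at lengths $2$ and $3$. The set $C_1$ is bounded apart from three half-strips, which we call its legs.

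All links of $C_1$ are connected and have diameter at most $\pi$. This needs checking only at the ends of the cut rays. There the link is a star. Either all its arms have length $\pi/2$, or one has length $5\pi/6$ and the others $\pi/6$.

For $i\neq j$ and $-2\leq t\leq3$, the plane spanned by the two flags contains a line $\ell_{ij}(t)\subset C_1$ which runs along the legs $i$ and $j$ at coordinate $t$. If $t>0$, this line crosses the ray of the side $p_ip_j$. Then $\ell_{12}(t)\cap\ell_{13}(t)$ lies in the sector $(p_1,l_1)$, which $\ell_{23}(t)$ avoids. So \emph{for $t>0$ the three lines have no common point}.

Cut the third leg along the segment $\{\alpha p_3+\beta l_3:\alpha+\beta=10\}$ and discard the unbounded part. Glue two copies of the result along this segment by the map $t\mapsto1-t$. We obtain a simply connected space $C$ with four legs. It is CAT(0) by the link condition.

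Tile each sector by unit equilateral triangles and subdivide barycentrically. All boundary lines above are walls of this $\widetilde{\mathsf{G}}_2$-tiling. The gluing is induced by the point reflection $y\mapsto11p_3+9l_3-y$, which preserves the tiling and its types. So $C$ is a triangle complex of type $\widetilde{\mathsf{G}}_2$. At a vertex with angle $\pi/m$, where $m\in\{2,3,6\}$, the link is a connected bipartite graph of girth at least $2m$ and diameter at most $m$.

Any two legs of $C$ are joined by one line for each coordinate $t$, where $t$ changes to $1-t$ across the cut. There are no other lines with these ends, since such a line is eventually parallel to the axis of a leg. Suppose that $C$ contains a tree with all four ends. Its lines share rays, so they have one coordinate $t$ in the first copy and the coordinate $1-t$ in the second. Any three of its ends span a tripod. The first copy then forces $t\leq0$, and the second forces $1-t\leq0$. So no such tree exists.

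\subsection{The building}

Let a generator $g$ of $\Z$ act trivially on $C$. We enlarge the complex repeatedly, performing the following operations simultaneously at each stage.
\begin{itemize}
\item To each edge $e$ attach new triangles $(e,i)$, for $i\in\Z$, and put $g(e,i)=(ge,i+1)$.
\item For each vertex with angle $\pi/m$, and each pair of edges at distance exactly $m+1$ in its link, attach a fan of $m-1$ new triangles along these two edges. The action of $g$ extends naturally to the fans.
\end{itemize}
The complex stays simply connected. Each link gains pendant edges, and paths of length $m-1$ joining vertices at distance $m+1$. So it stays connected and bipartite, of girth at least $2m$. In the union $\Lambda$ of all stages, each link has diameter at most $m$ and infinite valencies. It is therefore a thick generalized $m$-gon. By \cite{Ti81}, $\Lambda$ is a thick building of type $\widetilde{\mathsf{G}}_2$.

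No nontrivial power of $g$ stabilizes a simplex outside $C$. This is clear for the simplices added by the first operation. If such a power stabilizes a new simplex of a fan, then its square fixes the two edges carrying the fan. By induction these edges lie in $C$. But links in $C$ have diameter at most $m$, so no fan was attached to them.

Hence the fixed point set of $g$ is $C$. Its fixed points at infinity are the four ends of $C$. They are pairwise opposite, and they are vertices because the legs are parallel to walls. This proves Main Result 2.
\qed

\section{Existence of Bruhat-Tits buildings}\label{exis}

Let $\cG$ be an isotropic absolutely simple adjoint group over a complete field $K$. A building for $\cG$ over $K$ is an $\R$-building with an action of $\cG(K)$ and with the spherical building of $\cG$ at infinity, in which a maximal split torus translates its apartment as prescribed by the valuation. If it exists, it is unique up to a unique equivariant isometry, once the metric is normalized. So all semi-algebraic automorphisms preserving the valuation act on it; see \cite[\S 2]{Rou}.

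The following statement is known. Existence is Tits' conjecture \cite[p.~173]{Ti86}, proved case by case in \cite{BT72,MSV,StrII}. The embedding is due to Rousseau \cite{Rou}; see \cite[\S 2]{MSV}. The proof below uses only Step one of Section~\ref{setting}, and no information about the Tits diagram of $\cG$.

\begin{cor}
The building of $\cG$ over $K$ exists. It embeds $\cG(K)$-equivariantly in the completion of the building over any finite Galois extension $K'$ that splits $\cG$.
\end{cor}
\proof
We may assume that $\cG$ has absolute rank at least two. The finite group $\Gal(K'/K)$ acts by semi-algebraic isometries on the building of the split group $\cG_{K'}$. Its fixed structure at infinity is the spherical building of $\cG$ over $K$. So the action is completely reducible, and it descends by Step one, whose proof applies to semi-algebraic actions on split groups of every type. The resulting $\R$-building is stabilized by $\cG(K)$, which centralizes the Galois group. A maximal $K$-split torus acts on its apartment by the same translations as in the building over $K'$.
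\qed

\end{document}
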